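# Dynamic Convex Hulls with Probabilistically Noisy Orientation Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein, Goodrich, and Sridhar studied geometric algorithms whose Boolean primitives err with a fixed probability. They gave optimal algorithms for several static problems and maintained a planar convex hull in $O(\log^2 n)$ time per update. We reduce the update time to $O(\log n(\log\log n)^2)$, expected and amortized. The hull is kept in a balanced tree and is correct with high probability, and the only primitives are noisy orientation tests and coordinate comparisons. We also prove that these primitives force $\Omega(\log n\log\log n)$ time per update, so logarithmic update time is impossible with them.

## 1 Introduction

In 1981, Overmars and van Leeuwen [17] showed how to keep the convex hull of a planar point set in a balanced tree, at a cost of $O(\log^2n)$ per insertion or deletion. In 2025, Eppstein, Goodrich, and Sridhar [9] achieved the same bound when every geometric primitive errs independently with probability $p<1/2$. Their tool, the path-guided pushdown random walk, makes a search of logarithmic length reliable at constant overhead. It gave them optimal algorithms for static hulls, Delaunay triangulations, and trapezoidal maps, but they had no matching lower bound for dynamic hulls. In this paper, we determine the cost of that problem to within a factor of $\log\log n$.

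A faster non-noisy data structure does not by itself help. It needs $\Omega(\log n)$ primitives per update, and repeating each one until it is reliable costs $\Omega(\log^2n)$ again. To do substantially better, we need a structure whose correctness rests on very few geometric facts per update, each of which can be found by a binary search.

### 1.1 Related Work

Noisy searching and sorting were analyzed by Feige, Raghavan, Peleg, and Upfal [11]. Following [9], Goodrich and Sridhar [14] gave optimal parallel algorithms for static hulls with noisy primitives. We know of no earlier improvement to the dynamic bound of [9].

Without noise, Chan [3, 5] and Brodal and Jacob [2] support various hull queries with near-logarithmic or logarithmic amortized update time. Their structures represent the hull implicitly; see [16] for a recent discussion of this distinction. Like [9] and [17], we maintain it explicitly.

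We use random sampling in the manner of Clarkson and Shor [7], and hierarchies of conflict lists as in the dynamic structures of Agarwal and Matoušek [1] and Chan [4]. Our lower bound, like the one for line arrangements in [9], rests on many triples whose orientations can be reversed one at a time, an idea of Erickson and Seidel [10]. Its recursive construction is in the spirit of those for Davenport–Schinzel sequences [19]. The step from such sensitive inputs to noisy lower bounds is standard; see [11, 18], and [15] for recent work.

### 1.2 Our Results

Table 1 gives our bounds for a sequence of $n$ updates. Since the hull is stored in a balanced tree, queries take $O(\log n)$ time, just as in [9].

| Result | Time per update | Source |
|---|---|---|
| Previous upper bound | $O(\log^2 n)$ | [9] |
| Upper bound | $O(\log n(\log\log n)^2)^\star$ | Theorem 14 |
| Lower bound | $\Omega(\log n\log\log n)^\star$ | Theorem 16 |

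*Table 1. Maintaining a planar hull, correctly with high probability, using noisy primitives. Bounds marked $\star$ are expected and amortized, and both use orientation tests and coordinate comparisons.*

Section 3 gives a more general form of the random walk theorem of [9]. Section 4 shows how to reuse hull edges that were verified earlier, so that we pay only for edges never seen before. Section 5 shows how to find those edges. The lower bound is in Appendix D.

## 2 Preliminaries

**Noisy Primitives.** We use a word RAM that accesses points only through orientation tests and coordinate comparisons. Each call errs independently with probability at most a known constant $p<1/2$. All other operations are exact. A deleted point may still be passed to a primitive.

**Update Sequences.** The set starts empty and undergoes at most $n$ updates, where $n$ is known and sufficiently large. The sequence is fixed in advance and revealed online. Among all points ever inserted, no two share an $x$-coordinate and no three are collinear. We write $\Lambda=\log\log n$.

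**Hulls and Conflicts.** By symmetry, we maintain only the upper hull, which we call the *hull*. Every set includes two permanent sentinels $s_\pm=(\pm M,-M^2)$, with $M$ symbolically large. Orientation tests involving sentinels reduce to $x$-comparisons.

An edge *spans* a point if the point's abscissa is interior to the edge's $x$-range. A point *conflicts* with an edge $e$ if it is strictly above the line $\bar e$ through $e$. The *right tangent point* from $a$ to a set is the member to the right of $a$ that maximizes the slope from $a$. The left tangent point is symmetric. If $a$ is above a concave chain, it conflicts exactly with the edges between its two tangent points. Otherwise, it conflicts with none.

**Two Counting Tools.** The first is proved in Appendix B.

**Lemma 1.** *If $m\ge1$ points are inserted during at most $n$ updates, then $O(m\Lambda)$ distinct pairs are ever hull edges.*

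The second is the sampling lemma of Gärtner and Welzl [12].

**Lemma 2.** *Let $R$ contain each point independently with probability $1/K$. For every point $q$ and function $X$,*
$$\mathbb E[\mathbf 1_{q\notin R}X(R)]=(K-1)\,\mathbb E[\mathbf 1_{q\in R}X(R-q)].$$
*In particular, suppose that for every $R$, at most $b$ points change the value $\phi(R)$ when removed individually. Then, in expectation, at most $bK$ points change it when added individually.*

*Proof.* Condition on $R-q$ to get the identity. Apply it to the indicator of $\phi(R+q)\ne\phi(R)$ and sum over $q$. ∎

## 3 Pushdown Random Walks

Consider a DAG with a start node $s$. Some nodes, including $s$, are *valid*, and some valid nodes are *goals*. A truthful oracle answers "invalid" at an invalid node, answers "goal" at a goal, and otherwise names a valid out-neighbor.

**Theorem 3.** *Suppose that no path from $s$ contains more than $h$ valid nodes, and that each oracle call lies with probability at most $1/15$, conditioned on the past. For every $\varepsilon\in(0,1)$, we can find a goal with probability at least $1-\varepsilon$ using exactly $2h+\lceil50\ln(1/\varepsilon)\rceil$ calls.*

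Theorem 1 of [9] is the case of a single valid path, a single goal, and polynomially small $\varepsilon$. The proof, in Appendix A, is a variant of the backtracking argument of [9, 11].

Call $\Theta(\log n)$ time a *unit*. One unit pays for $O(\log n)$ exact steps, or for one primitive repeated until its error is polynomially small. By Theorem 3, it also pays for an equally reliable binary search in a balanced tree. Here a subtree is valid if it contains the position sought, which we test at its two bounding elements.

Each inserted point is located in the $x$-order by one search. An order-maintenance structure [8] then makes $x$-comparisons exact and constant-time. Tangent points to a concave chain are found by binary search. Testing the two tangent points from $a$ tells us whether a chain has a vertex above a line $ab$. Each of these tasks takes $O(1)$ units.

From now on we assume that all repeated primitives and searches succeed. We remove this assumption in the proof of Theorem 14.

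## 4 Reusing Hull Edges

### 4.1 Stored Edges

For a dynamic set $Q$, let $\Gamma(Q)$ consist of the pairs that have ever been hull edges and whose endpoints are both still present. We call these edges *stored*. An edge *enters* when it first appears on the hull, and is *discarded* when an endpoint is deleted. Edges receive serial numbers in order of entry, and "older" and "newer" refer to these numbers. Initially, only $s_-s_+$ is stored.

**Lemma 4.** *If $e$ and $f$ are stored at the same time and $e$ is older, then no endpoint of $e$ conflicts with $f$.*

*Proof.* The endpoints of $e$ were present when $f$ entered. ∎

Thus stored edges do not cross, the edges spanning a point are ordered in height by serial number, and every $x$-monotone path of stored edges is concave.

Call a stored edge *linked* if it is both the newest stored edge going right from its left endpoint and the newest going left from its right endpoint. Linked edges partition $Q$ into $x$-monotone paths, called *tracks*. A stored edge $ab$ on the current hull is always linked: a newer edge $ac$ going right from $a$ would, by Lemma 4, place the present point $c$ above the line $ab$, and likewise at $b$.

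We keep each track in a balanced tree. Storing or discarding an edge causes $O(1)$ splits and joins. The next lemma is proved in Appendix C.1.

**Lemma 5.** *At an expected amortized cost of $O(1)$ units per stored edge, we can support the following queries.*

1. *Among the stored edges spanning a point, find the predecessor or successor of a given serial number, in $O(1)$ units.*
2. *Find the newest stored edge that spans a point and passes below it, in $O(\Lambda)$ expected units.*

### 4.2 Watching Hidden Points

Before reusing a track, we must know whether some point lies above it. We therefore *watch* points, each from some starting time until we *release* it.

Each stored edge has a *bin*. When a watch begins, the point joins the bin of the newest stored edge that spans it and passes below it, if there is one. Moving all the members of a bin whenever its edge is discarded would be too expensive, so we move only one.

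When an edge $e$ is discarded, its bin is *closed* and its members are randomly permuted. The first member still being watched is the bin's *delegate*. A new delegate also joins the bin of the newest stored edge that spans it and is older than $e$, if there is one. This takes $O(1)$ units, and that edge passes below the point by Lemma 4. A released point leaves all its bins, which may create new delegates. In each update, all discards are done before any delegate is chosen.

**Lemma 6.** *Let $\pi$ be an $x$-monotone path of stored edges from $s_-$ to $s_+$. Assume that:*

1. *every edge of $\pi$ in conflict with a watched point was stored when that watch began; and*
2. *every endpoint of a stored edge $e$ that lies above $\pi$ has been watched since before $e$ entered.*

*If a watched point lies above $\pi$, then some edge of $\pi$ has a nonempty bin.*

*Proof.* Let $q$ be any watched point above $\pi$, and let $e_0$ be the edge of $\pi$ spanning it. The edge $e_0$ has been stored throughout the watch. Hence $q$ joined a bin when its watch began, and joined another each time it became a delegate. The edge $e$ of any of these bins is $e_0$ or newer, and was stored when the watch began.

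We claim that $\pi$ lies on or below $\bar e$. This holds for $e_0$ by Lemma 4. Suppose it fails to the right of $e_0$, and let $f=bc$ be the first edge there with $c$ above $\bar e$. To the left of $b$, the line $\bar f$ is strictly below $\bar e$. So both $q$ and the left endpoint of $e$ conflict with $f$. By assumption 1, the edges $e$ and $f$ were stored together. Each has an endpoint in conflict with the other, contradicting Lemma 4. The left side is symmetric.

Now, among bins containing a watched point above $\pi$, take the one whose edge $e$ is oldest. If this bin is closed, its delegate is above $\bar e$, hence above $\pi$, and belongs to an older bin. So $e$ is still stored. If $e$ is not on $\pi$, then one of its endpoints is above $\pi$, because $\pi$ is concave and lies on or below $\bar e$. By assumption 2, that endpoint belongs to an older bin. So $e$ is on $\pi$. ∎

**Lemma 7.** *Suppose there are $w$ watches and $D$ stored edges in total, and the updates in which watches begin and end do not depend on the permutations. Then points join bins $O(w+D)$ times in expectation.*

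*Proof.* Let $J$ be the number of joins. At most $w$ occur when a watch begins. A point becomes a delegate at most once per update, since its new bin cannot close in that update. So at most $w$ further joins are made by points released in the same update.

Every other join is made by a point that is a delegate at the end of an update. Consider a bin that closes with $k$ members. The member released $j$th from last can be such a delegate only if it precedes the $j-1$ later ones in the permutation. This has probability $1/j$, and $\sum_{j\le k}1/j\le(k+1)/2$. The sizes of the closed bins sum to at most $J$. Hence $\mathbb E J\le2w+(\mathbb E J+D)/2$. ∎

### 4.3 Repairing the Hull

An *edge query* asks for the current hull edge over an abscissa just left or right of a given point.

**Lemma 8.** *Over $m$ updates, we can maintain $\Gamma(Q)$ and the hull of $Q$ using $O(m\Lambda)$ edge queries and $O(m\Lambda)$ further expected units.*

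*Proof.* Watch each point from its insertion to its deletion, and augment the track trees to find nonempty bins. After handling an update's discards and watches, call $\mathrm{Repair}(s_-,s_+)$. For hull vertices $u\le v$, ordered by abscissa, $\mathrm{Repair}(u,v)$ has two cases.

*The vertices $u$ and $v$ are on the same track.* If every bin between them is empty, return. Otherwise, take an edge between them with a nonempty bin. A present point lies above it, so it is not a hull edge. A query just right of its left endpoint therefore gives a hull edge that is not on the track.

*They are on different tracks.* Let $w$ be the right end of $u$'s track and $w'$ the left end of $v$'s. Query just right of $w$ if $w<v$, and just left of $w'$ if $w'>u$. At least one answer is on neither track. This is clear if $w<w'$. Otherwise, the tracks overlap in $x$, and one is above the other; by symmetry, say it is $u$'s. It cannot pass above the hull vertex $v$, so $w<v$. The edge of $v$'s track just right of $w$ passes below $w$, so it is not the answer there.

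In both cases we obtain a hull edge $ab$ between $u$ and $v$ that is on neither track. Store it if it is new, and call $\mathrm{Repair}(u,a)$ and $\mathrm{Repair}(b,v)$.

The recursion assembles a path $\pi$ of stored edges from $s_-$ to $s_+$, all with empty bins. The assumptions of Lemma 6 hold because watches begin at insertion and entering edges conflict with no present point. Thus no point is above $\pi$. So $\pi$ is the hull, and it forms one track.

Suppose $k$ hull edges between $u$ and $v$ are not yet stored. If $k=0$, the call returns at once. Otherwise, either $ab$ is one of these $k$ edges, or it lies on a different track, in which case both recursive calls have $k\ge1$. By induction, at most $2k-1$ calls make queries. Lemmas 1, 5, and 7 give the bounds. ∎

## 5 Noisy Conflict Lists

It remains to answer edge queries for the input set $P$.

### 5.1 Samples and Records

Let $K_1=4$. Set $K_{i+1}=4K_i$ if $K_i<\log^{400}n$, and $K_{i+1}=\lceil K_i^{1.005}\rceil$ otherwise. Stop at the first index $z$ with $K_z\ge n$. Then $z=O(\Lambda)$ and $\sum_i1/K_i\le1/3$.

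Choose nested samples $P\supseteq R_1\supseteq\dots\supseteq R_z$. For $i<z$, a point belongs to $R_i$ with probability $1/K_i$, independently of other points. The last sample contains only the sentinels. Each $\Gamma(R_i)$ is maintained by an independent recursive copy of our whole structure, created when it receives its first point.

*Layer $i$* has its own tracks, bins, and structure from Lemma 5 for $\Gamma(R_i)$. A point of $P\setminus R_i$ is *exposed* if it is above the hull of $R_i$. Its *chain* is then the path of hull edges with which it conflicts. A *record* for the point represents its chain at the time the record is made. We maintain the following.

> **Invariant.** Each point of $P\setminus R_i$ either has a record or is watched. Each exposed point has a record equal to its current chain.

A point keeps its record when it becomes hidden, so hiding it and uncovering it again costs nothing.

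We must find the records that contain a discarded edge. For this purpose, keep persistent, path-copying versions of the track trees, with edges at the leaves. Each node lists its parents in all versions. A new record registers at the $O(\log n)$ nodes whose subtrees make up its chain. When an edge is discarded, search upward from its leaf, skipping nodes visited by earlier such searches. This costs $O(1)$ amortized units per stored edge and per record.

### 5.2 Reporting Points Above a Line

Let $\lambda$ be a line through two present points, with all of $R_i$ on or below it. The operation $\mathrm{Report}_i(\lambda)$ lists the points of $P$ above $\lambda$, in $x$-order.

Let $a$ be the left one of the two points defining $\lambda$. The *cover* of $\lambda$ consists of the at most four hull edges of $R_i$ incident to the tangent points from $a$. Every point $q$ above $\lambda$ conflicts with an edge of the cover. Indeed, if $q$ is right of $a$ and $b$ is the right tangent point, then $q$ is above the line $ab$. That line supports the hull at $b$, so $q$ conflicts with an edge at $b$. The other side is symmetric.

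It therefore suffices to examine the records that contain a cover edge. Any record containing a current hull edge belongs to an exposed point, so it is up to date. We index the records in one of two ways.

**Dense layers.** Suppose $i=1$ or $K_{i-1}<\log^{400}n$. Store each record with its first edge, in a tree sorted by right endpoint. Augment the track trees with the maximum right endpoint in each subtree. We can then enumerate the records containing a hull edge, and test their points against $\lambda$, in $O(1)$ units each.

**Sparse layers.** In the other layers, give each stored edge a random priority. A point with a record is placed in the *bucket* of the highest-priority edge of that record. If the record contains a hull edge $g$, its bucket edge $e$ has the highest priority on the path from $e$ to $g$. There are $O(\log n)$ such edges $e$ in expectation, and each is found in one unit. We query their buckets using the following lemma with $k=K_i$. Its proof is in Appendix C.2.

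**Lemma 9.** *For any $k$, a point set can be maintained in $O(1)$ expected amortized units per update with the following guarantee. When it has $m$ points, the $r$ points above a line through two input points can be listed in $O(\sqrt k+mk^{-0.01}+r)$ expected units.*

When we make a *batch* of reports, we remove each reported point from the index until the batch ends. Thus each point is reported at most once per batch.

**Lemma 10.** *For $i<z$, calling $\mathrm{Report}_{i+1}(\bar f)$ for every edge $f$ that enters $\Gamma(R_i)$ costs, in expectation, $O(K_i)$ units per edge plus $O(1)$ units per reported point.*

*Proof.* Suppose layer $i+1$ is dense. We must bound the number of examined points below $\bar f$. If $i+1=z$, there are at most $n\le4K_i$. Otherwise, fix a pair $f$, and condition on the sample memberships of all points on or above $\bar f$. This determines whether and when $f$ enters. The points below $\bar f$ still belong to $R_{i+1}$ independently with probability $1/K_{i+1}$.

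Removing a sample point changes the cover only if it is one of the cover's at most six vertices. Adding a point that conflicts with the cover always changes it. By Lemma 2, we examine at most $6K_{i+1}=O(K_i)$ points below $\bar f$ in expectation.

Now suppose the layer is sparse. A pair with $k$ conflicts is a hull edge of the sample with probability at most $e^{-k/K_{i+1}}$. So, except with negligible probability $n^{-10}$, every hull edge at every time has $O(K_{i+1}\log n)$ conflicts. In layer $z$ this bound is trivial. It also bounds the size of each bucket we query. By Lemma 9, the cost apart from the output is
$$O(K_{i+1}^{0.99}\log^2n)=O(K_i^{0.995}\log^2n)=O(K_i).\qquad∎$$

### 5.3 Updating a Layer

On an update, we first update the recursive copies. We then process the layers $i=z,\dots,1$ as follows.

1. Close the bins of the edges discarded from $\Gamma(R_i)$, and drop all records containing those edges. If a point outside $R_i$ was deleted, drop its record or release it.
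2. In one batch, call $\mathrm{Report}_{i+1}(\bar f)$ for every entering edge $f$. For each reported point, drop its record or release it. No edges enter in layer $z$.
3. While some hull edge has a nonempty bin, release a member of that bin.
4. Consider each point of $P\setminus R_i$ that now has no record and is not watched. Make a record for it if it is exposed, and start watching it otherwise.

We will use the following observation twice. Suppose a point has different chains $I_1$ and $I_2$ at times $t_1<t_2$. Then
$$\text{a vertex of $I_1$ is deleted, or a vertex of $I_2$ is inserted, during }(t_1,t_2].\tag{1}$$
Otherwise, let $Q$ be the set of sample points present at both times. Both chains would be the part of the hull of $Q$ between the point's two tangent points to $Q$.

**Lemma 11.** *Steps 1–4 preserve the invariant.*

*Proof.* Step 2, in this and earlier updates, ensures assumption 1 of Lemma 6 for the hull of $R_i$. Assumption 2 is vacuous. Hence no watched point is exposed after Step 3.

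Suppose an exposed point has a surviving record that differs from its chain. By Step 1, no vertex of the record has been deleted. By (1), some edge of its chain entered after the record was made. Step 2 would have dropped the record at that time. ∎

**Lemma 12.** *Over $m$ updates, each layer costs $O(m\Lambda)$ expected units.*

*Proof.* Layer $z$ makes one record per point, so assume $i<z$. Write $R$ for the set of all points ever in $R_i$, and $K=K_i$.

We first count records. Two consecutive records of a point $q$ differ, since either the first contains a discarded edge or the second contains a newly entered one. By (1), we can charge them to a pair $(q,e)$ with these properties:

- $e$ is a hull edge of the sample at some time when $q$ is present and conflicts with it;
- $q$ is present when some endpoint of $e$ is inserted or deleted.

Each pair is charged at most twice, once for an insertion and once for a deletion. Let $X_q(R)$ count the edges with these properties. By Lemma 2,
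$$\mathbb E\sum_{q\notin R}X_q(R)=(K-1)\,\mathbb E\sum_{q\in R}X_q(R-q).$$

Fix $R$. If $e$ is counted by $X_q(R-q)$, then at some time $q$ is the only present point of $R$ in conflict with $e$. At most two points $q$ can count the same $e$. If there were three, the second property would make the middle one present at the earlier or the later one's time.

Moreover, each such $e$ is at some time a hull edge of a random half of $R$ with probability at least $1/8$. If $R$ has $r$ points besides the sentinels, Lemma 1 therefore gives $O(r\Lambda)$ such edges. Since $\mathbb E r\le m/K$, the expected number of records is $O(m\Lambda)$.

Each record costs $O(1)$ units. Each point reported in Step 2 receives a new record, which pays for reporting it. In expectation, $O(m\Lambda/K)$ edges enter, so the rest of Step 2 costs $O(m\Lambda)$ units by Lemma 10.

It remains to pay for watches. A watch that begins at a point's insertion costs $O(\Lambda)$ units by Lemma 5. Any other watch begins when a record is dropped in Step 1. In that case, the stored edges that span the point and pass below it are exactly the spanning edges that had entered when the record was made. Those edges were on or below the hull at that time, and a later conflicting edge would have triggered Step 2. So the first bin is found by a predecessor query, in $O(1)$ units.

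Finally, a watch ends in the first update in which its point is exposed or deleted. This does not depend on the permutations, so Lemma 7 bounds the remaining work by $O(m\Lambda)$ units. ∎

### 5.4 Answering Edge Queries

We use the iteration from Clarkson's linear programming algorithm [6].

**Lemma 13.** *An edge query that is independent of the samples takes $O(1)$ expected units.*

*Proof.* Let $f_0$ be the hull edge of $R_1$ over the query abscissa. For $j=1,2$, call $\mathrm{Report}_1(\bar f_{j-1})$, temporarily insert the reported points into that hull, and let $f_j$ be the resulting edge over the abscissa. Each insertion takes $O(1)$ units, and we undo them all afterwards.

If $f_{j-1}$ is not the answer, then an endpoint of the answer lies above $\bar f_{j-1}$ and is added. The answer has only two endpoints, so it is $f_2$.

Let $\phi(R_1)$ consist of $f_0$, $f_1$, and the covers of their lines. Removing a sample point that is not an endpoint of one of these edges changes none of them. Adding any point that we examined changes $\phi$. By Lemma 2, we examine $O(K_1)=O(1)$ points in expectation. ∎

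This gives our main result.

**Theorem 14.** *Fix $p<1/2$ and $c>0$. Using noisy orientation tests and coordinate comparisons, we can process $n$ insertions and deletions online in expected total time $O(n\log n(\log\log n)^2)$. With probability at least $1-n^{-c}$, the convex hull is stored correctly in a balanced tree after every update.*

*Proof.* On each update, process the layers and then repair the hull by Lemma 8. The edge queries depend only on the input and on the permutations used in Lemma 8, so Lemma 13 applies. There are $O(\Lambda)$ layers. Thus a copy that receives $m$ updates costs $O(m\Lambda^2)$ expected units, apart from its recursive copies. Those receive at most $m/3$ updates in expectation. All copies together therefore receive at most $3n/2$ updates in expectation, which gives the time bound.

To account for noise, stop the algorithm after $n^{c+3}$ steps, and give each repeated primitive and search failure probability $n^{-2c-6}$. Some such operation fails with probability at most $n^{-c-3}$, and these runs add $O(1)$ to the expected time. By Markov's inequality, a run without failures reaches the cutoff with probability at most $n^{-c-1}$. ∎

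## 6 Discussion

With noisy orientation tests and coordinate comparisons, the amortized cost of maintaining a planar hull is $\log n\cdot(\log\log n)^{\Theta(1)}$. We have not closed the gap between the exponents one and two. Our upper bound is expected and amortized, whereas the bound of [9] applies to each update, and we have not tried to minimize space. Our lower bound leaves open whether $O(\log n)$ is possible with richer primitives, or for structures that answer only restricted queries.

## References

1. P. K. Agarwal and J. Matoušek. Dynamic half-space range reporting and its applications. *Algorithmica*, 1995.
2. G. S. Brodal and R. Jacob. Dynamic planar convex hull. *FOCS*, 2002. Full version arXiv:1902.11169.
3. T. M. Chan. Dynamic planar convex hull operations in near-logarithmic amortized time. *J. ACM*, 2001.
4. T. M. Chan. A dynamic data structure for 3-D convex hulls and 2-D nearest neighbor queries. *J. ACM*, 2010.
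5. T. M. Chan. Three problems about dynamic convex hulls. *SoCG*, 2011.
6. K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
7. K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.*, 1989.
8. P. F. Dietz and D. D. Sleator. Two algorithms for maintaining order in a list. *STOC*, 1987.
9. D. Eppstein, M. T. Goodrich, and V. Sridhar. Computational geometry with probabilistically noisy primitive operations. *WADS*, 2025. arXiv:2501.07707.
10. J. Erickson and R. Seidel. Better lower bounds on detecting affine and spherical degeneracies. *Discrete Comput. Geom.*, 1995.
11. U. Feige, P. Raghavan, D. Peleg, and E. Upfal. Computing with noisy information. *SIAM J. Comput.*, 1994.
12. B. Gärtner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.*, 2001.
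13. Y. Giyora and H. Kaplan. Optimal dynamic vertical ray shooting in rectilinear planar subdivisions. *ACM Trans. Algorithms*, 2009.
14. M. T. Goodrich and V. Sridhar. Optimal parallel algorithms for convex hulls in 2D and 3D under noisy primitive operations. arXiv:2506.17507, 2025.
15. Y. Gu, X. Li, and Y. Xu. A unified lower bound on the noisy query complexity of Boolean functions. arXiv:2606.11448, 2026.
16. I. van der Hoog, H. Reinstädtler, and E. Rotenberg. Engineering fully dynamic convex hulls. arXiv:2604.00271, 2026.
17. M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *J. Comput. Syst. Sci.*, 1981.
18. R. Reischuk and B. Schmeltz. Reliable computation with noisy circuits and decision trees: a general $n\log n$ lower bound. *FOCS*, 1991.
19. M. Sharir and P. K. Agarwal. *Davenport–Schinzel Sequences and Their Geometric Applications*. Cambridge University Press, 1995.
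20. D. E. Willard. Polygon retrieval. *SIAM J. Comput.*, 1982.

## A Analysis of the Walk

*Proof of Theorem 3.* Keep a stack consisting of a path from $s$, possibly followed by tokens. In each step, call the oracle at the last node of the path. If it answers "goal", push a token. If it names an out-neighbor and there are no tokens, push that neighbor. In all other cases, pop, unless only $s$ remains. After $T=2h+\lceil50\ln(1/\varepsilon)\rceil$ steps, output the last node.

Call an entry *bad* if it is an invalid node, or a token above a node that is not a goal. Only a lie pushes a bad entry, and a truthful step either pushes or removes a bad entry. So if there are $L$ lies, at most $L$ steps fail to push. The final stack has at least $1+T-2L$ entries, of which at most $L$ are bad.

If $L\le T/6$, more than $h$ entries are not bad. One of them must be a token, so the output is a goal. By the Azuma–Hoeffding inequality, $\Pr[L>T/6]\le e^{-2T(1/6-1/15)^2}\le\varepsilon$. ∎

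## B Non-Noisy Counting of Hull Edges

*Proof of Lemma 1.* We repeatedly use the fact that a hull edge is also a hull edge of every subset containing its endpoints.

**A special case.** Let the points of $Q$ all be present at the start, and let the points of $S$ have arbitrary lifetimes. We claim that the hull of $Q\cup S$ has $O(|Q|+|S|)$ distinct edges with an endpoint in $Q$. Reversing time shows that the hull of $Q$ alone has at most $2|Q|$ distinct edges. By symmetry, it remains to count edges $qa$ with $q\in Q$ to the left of $a\in S$.

Order these edges by first appearance. Ignore the first and last edge of each $a$, and then the first remaining edge of each $q$. Let $qa$ be a remaining edge, appearing at time $t$. Let $qb$ be the preceding edge of $q$ that survived the first of these two steps, appearing at time $t^-$.

The point $q$ stays the left tangent point from $b$ to $Q$ until $q$ is deleted. Since $b$ has a later edge, it is therefore present at time $t$. So $qa$ has greater slope than $qb$, and $a$ was inserted after $t^-$.

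The point $a$ has an earlier edge $q'a$, and $q'$ lies above the line $qa$. Also, $q'$ was present at time $t^-$, so it lies below the line $qb$. Hence $q'$ is left of $q$. It follows that the left neighbor $q''$ of $q$ on the hull of $Q$ at time $t^-$ is also above the line $qa$. So $q''$ is deleted during $(t^-,t]$. Charge $qa$ to $q''q$. For a fixed $q$ these time intervals are disjoint, so no edge is charged twice. This proves the claim.

**The general case.** We use a block decomposition like those for Davenport–Schinzel sequences [19]. Divide the $T$ time steps into at most $\lceil\sqrt T\rceil$ blocks of at most $\lceil\sqrt T\rceil$ steps. A point is *local* if its lifetime lies within one block. A nonlocal point is *full* in a block if it is present throughout, and *partial* if it is present for only part of it. Each point is local or partial in at most two blocks. The edges appearing in a block are of four kinds.

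- Edges between local points are counted recursively within the block.
- Edges between full points are counted in one recursive instance on the nonlocal points, with one time step per block.
- Each local or partial point has at most two edges to full points, namely its tangents to that fixed set.
- Every other edge joins a partial point to a local or partial point. A partial point is present at the start or at the end of the block. So the special case and its time reversal give a bound linear in the number of local and partial points.

The last two kinds contribute $O(m)$ edges in total, and each point is passed to at most one recursive instance. After $O(\Lambda)$ levels, $T$ is constant and the count is linear. ∎

## C Noisy Search Structures

### C.1 Ray Shooting Among Stored Edges

*Proof of Lemma 5.* Giyora and Kaplan [13] maintain disjoint horizontal segments under insertions, deletions, and vertical ray shooting in $O(\log n)$ time per operation, in the comparison model on a RAM. Represent each stored edge by a horizontal segment with the same $x$-range, at height equal to its serial number. This gives the first query without noisy primitives.

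For the second, take nested random subsets $\Gamma=\Gamma_0\supseteq\dots\supseteq\Gamma_J$, each retaining an edge with probability $1/2$, where $J=\lceil3\log_2\log_2n\rceil$. Keep the structure above for each subset. An edge belongs to $O(1)$ subsets in expectation. Given the answer in $\Gamma_{j+1}$, we find the answer in $\Gamma_j$ by stepping through successors and testing each one. As in a skip list, this takes $O(1)$ expected units.

Store $\Gamma_J$ also in a weight-balanced segment tree. Each node's edges are kept by serial number in a balanced tree and in a hashed van Emde Boas tree. With partial rebuilding, an update takes $O(\log^3n)$ expected amortized time. This is $O(1)$ in expectation per edge of $\Gamma$.

The edges spanning the query point form $O(\log n)$ node lists. Visit these in random order, maintaining the newest edge found below the point and the oldest found above it. In $O(\Lambda)$ time, check whether the next list has a serial number between these two. Only if it does, search that list with a noisy binary search. The $k$th list is searched only if it holds one of the two tightest bounds among the first $k$ lists. This has probability at most $2/k$, so the expected total is $O(\Lambda)$ units. ∎

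### C.2 Halfplane Reporting

*Proof of Lemma 9.* It suffices to build a static structure on $s$ points in $O(s)$ expected units, such that points can be marked absent and a query costs $O(s^{0.98}+r)$ expected units. Given this, put $s=\lceil\sqrt k\rceil$. Collect inserted points in a buffer, and turn each full buffer of $s$ points into a static structure. When half of a structure's points are absent, reinsert the others. A query examines the buffer and at most $2m/s$ structures, giving the stated bounds.

We may assume $s$ is large. Choose $g=4^d$ with $s^{1/10}/4<g\le s^{1/10}$.

**Cells.** Sample each point with probability $s^{-4/5}$, and build Willard's partition [20] of the sample to depth $d$. That is, split each cell by a vertical line through its median point, and by a line through two points that bisects both halves. Brute force takes $O(s)$ expected units. There are fewer than $g$ cutting lines and at most $g$ open convex cells, and any line meets at most $3^d\le g^{0.8}$ cells. Only $s^{O(\log s)}$ regions can occur as cells. So by a Chernoff bound, with probability at least $1-1/s$, every cell contains at most $4s/g$ of the $s$ points.

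**Approximate location.** Divide the points by abscissa into $g^4$ slabs of nearly equal size. In each slab, draw $g^3$ random points as witnesses, and sort the nonvertical cutting lines by the number of witnesses below them. This takes $O(g^8)=O(s)$ units. Search for each point in its slab's order, as though the lines were sorted by height. The search stops after the fixed number of steps in Theorem 3, whether or not they are. Its result gives a guess for the point's side of every line, and hence for its cell.

The guess can be wrong in only three situations:

- The point is on a cutting line. This affects at most $2g$ points.
- Two cutting lines cross within its slab. This affects $O(s/g^2)$ points.
- The point lies in a gap between consecutive lines that contains no witness. A gap holding a fraction $w$ of its slab contributes an expected fraction $w(1-w)^{g^3}\le g^{-3}$, and a slab has at most $g$ gaps.

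Thus $O(s/g^2)$ guesses are wrong in expectation.

**Packets.** Divide the points with each guess into packets of at most $g$ points, making $O(s/g)$ packets in all. Compute their hulls by Graham's scan, in $O(s)$ units. To answer a query, skip each packet that has no hull vertex above the line, and test the present points of the other packets individually. The output is correct regardless of the guesses.

If we test a point below the line, its packet either contains a wrong guess or lies in a cell met by the line. The expected number of such points is $O(g\cdot s/g^2+g^{0.8}s/g)=O(s^{0.98})$. ∎

## D Lower Bounds

We construct a sequence of $n$ updates with $\Omega(n\Lambda)$ triples, each of which can be reversed alone and affects the hull at some time.

It is convenient to replace the point $(a,-b)$ by the line $y=ax+b$, so that the upper hull becomes the lower envelope. The orientation of three lines is that of their points. A triple is *degenerate* if its lines are concurrent or all parallel.

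### D.1 Gadgets

A *gadget* is a set $A$ of nonvertical lines with a schedule that inserts and deletes each line once. Some triples are called *critical*, and each has a designated *moment* between two updates. Each line $\ell$ has a point on it called its *exit*. It also has a *guard*, an auxiliary line through the exit with smaller slope than $\ell$. We require the following.

- **(G1)** At its moment, the lines of a critical triple are present and meet at a *critical point*, which is strictly below all other present lines.
- **(G2)** Just before a line is deleted, its exit is strictly below all other present lines.
- **(G3)** Each guard passes strictly above all critical points and all other exits.
- **(G4)** Arbitrarily close to $A$ there are configurations $A^*$ and, for each critical $\tau$, $A^\tau$, none having a degenerate triple. The orientations of $A^*$ and $A^\tau$ differ exactly on $\tau$.

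These properties survive projective maps close to the identity.

To combine gadgets, we equip one with *sites*. A site is a point $v$ lying on exactly one or two of the gadget's lines. These lines have their exits to the right of $v$. They are deleted consecutively, in the *run* of $v$, with no designated moment between the deletions. Different sites have disjoint runs. Each site also has a *spare exit* vertically above it, with its own guard. We require:

- **(S1)** Just before the run, the spare exit is strictly below all present lines outside the run.
- **(S2)** Property (G3) still holds when spare exits count as exits and sites count as critical points.

Every gadget can be given one site on each line $\ell$. Put the site at a small horizontal distance $d$ to the left of the exit. Put the spare exit at vertical distance $d^2$ below the guard of $\ell$, and give the new guard a slope larger by $2d$. It then passes $d^2$ above the exit of $\ell$. The other requirements hold for small $d$ by continuity.

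**Lemma 15.** *Let $A$ be a gadget with $m$ lines, and let $B$ be a gadget with $r$ sites. There is a gadget $A\circ B$ consisting of $r$ copies of $A$ and $m$ copies of $B$. It has the critical triples of all these copies, and $m$ more for each two-line site of $B$. If all sites of $B$ are one-line sites, then $A\circ B$ has $mr$ two-line sites.*

*Proof.* Let $A$ have lines $\ell_j$ with slopes $\mu_j$, exits $z_j$, and guards $g_j$ with slopes $\gamma_j$. Let the sites $v_i$ of $B$ have abscissae $\xi_i$.

**Preparation.** Apply a generic projective map near the identity to $A$, so that its slopes are distinct. Perturb its guards, moving the exits with them, so that no guard is part of a parallel pair or a degenerate triple among the lines and guards.

Next apply such a map to $B$, sliding the spare exits along their guards to keep them above their sites. We can ensure that the slopes of $B$ are distinct, and that $v_i$ is the only site or crossing of $B$ with abscissa $\xi_i$. We can also ensure that, for any three distinct slopes $\mu,\mu',\mu''$ of $A$,
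$$(\mu'-\mu'')\xi_i+(\mu''-\mu)\xi_{i'}+(\mu-\mu')\xi_{i''}\ne0\quad\text{unless }i=i'=i''.\tag{2}$$
Each condition excludes only a proper algebraic set of maps, since a projective map can give three distinct points any three distinct abscissae.

**Construction.** For a small $\eta>0$, let $A_i$ be $A$ lowered by $\eta\xi_i$, and let $\ell_{ji}$ be its copy of $\ell_j$. Let $B_j=\phi_j(B)$, where
$$\phi_j(x,y)=z_j+\frac{\eta x\,(1,\gamma_j)+\eta^2y\,(1,\mu_j)}{\mu_j-\gamma_j}.$$
This map sends the vertical line through $v_i$ to $\ell_{ji}$, and sends points to its right to points below $\ell_{ji}$. For small $\eta$, it preserves the slope order of the lines and guards of $B$, and the sides of each. As $\eta\to0$, their images tend to $g_j$, and the image of every fixed point tends to $z_j$.

The exits and guards of $B_j$ are the images of those of $B$. The exit and guard of $\ell_{ji}$ are the images under $\phi_j$ of the spare exit of $v_i$ and its guard.

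All copies $B_j$ follow the schedule of $B$ in lockstep. When they reach the run of $v_i$, they pause, and we execute the entire schedule of $A_i$. Immediately before deleting $\ell_{ji}$, we execute that run in $B_j$. If $v_i$ lies on two lines, their images and $\ell_{ji}$ form a new critical triple, whose moment is just before this run. Moments inherited from $A_i$ are placed directly after the preceding update of $A_i$. Those inherited from $B_j$ occur when no copy of $A$ is present.

**Properties (G1)–(G3).** By (G3) for $A$, the lines and guards mapped by $\phi_j$ pass above the critical points of every $A_i$. They also pass above all exits, sites, and critical points mapped by $\phi_{j'}$ for $j'\ne j$. Together with (S2), this gives (G3), and it gives (G1) for inherited triples.

During the run of $v_i$ in $B_j$, all present lines of $A_i$ other than $\ell_{ji}$ pass above a fixed neighborhood of $z_j$, by (G2) for $A$. With (S1), this gives (G1) for the new triples and (G2) for $\ell_{ji}$. The exits of the lines in the run are right of $v_i$, so their images are below $\ell_{ji}$. This gives (G2) for those lines. The other lines of $B_j$ are deleted when no copy of $A$ is present, so they inherit (G2).

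**Degenerate triples.** For small $\eta$, every degenerate triple lies within one copy, consists of three translates of one $\ell_j$, or is a new critical triple. To see this, consider the limits of its lines as $\eta\to0$.

- If the limits are distinct, they form a degenerate triple, so all are lines of $A$. By (2), the triple lies in one $A_i$.
- If two limits equal $\ell_j$, those two lines are parallel. The third must be parallel to them, so it is also a translate of $\ell_j$.
- If two limits equal $g_j$, those two lines cross near $z_j$. The third belongs to $B_j$ or is some $\ell_{ji}$. In the latter case, the crossing comes from a point with abscissa $\xi_i$, which must be $v_i$.

**Property (G4).** We perturb in three stages, each much smaller than the preceding one.

First, lower each $B_j$ by $\theta(1+\mu_j^2)$, for a small $\theta>0$. Each $\ell_{ji}$ now passes above the image of $v_i$ in $B_j$. Call this the base configuration. Fix $0<\kappa<\min_{j\ne j'}(\mu_j-\mu_{j'})^2$. For each new critical triple $(j,i)$, form a variant by translating $A_i$ so that a line of slope $\mu$ drops by
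$$\theta(1+2\mu_j\mu-\mu_j^2+\kappa).$$
Such a translation exists because this expression is affine in $\mu$. The height of $\ell_{j'i}$ above its site becomes $\theta((\mu_{j'}-\mu_j)^2-\kappa)$, which is negative exactly when $j'=j$. Thus exactly one triple is reversed.

Second, in the base and in all variants, add $\zeta\xi_i^2$ to every slope in $A_i$, for a small $\zeta>0$. The determinant of three translates of $\ell_j$ becomes $\zeta(\eta V+O(\theta))$, where $V$ is a nonzero Vandermonde determinant. Its sign is the same in all these configurations.

Only triples within one copy can now be degenerate. Each copy is an affine image of $A$ or $B$, and the maps used in different variants differ only by translations. Replace each copy by the image of a sufficiently close $A^*$ or $B^*$. For an inherited critical triple $\tau$, form its variant from the base by using $A^\tau$ or $B^\tau$ in that one copy. An affine map multiplies the determinant of three lines by a continuous nonzero factor, so this reverses only $\tau$.

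**New sites.** Suppose each $v_i$ lies on one line of $B$. By the list of degenerate triples, exactly two lines pass through $\phi_j(v_i)$. They are deleted consecutively, with no designated moment in between, and both have their exits to its right.

The vertical ray from $\phi_j(v_i)$ pulls back to the ray from $v_i$ in direction $(-\eta,1)$. This ray passes just left of the spare exit of $v_i$. Choose the point on it that is at some horizontal distance $d=\Theta(\eta)$ from that exit and $d^2$ below its guard. Give this point a guard with slope larger by $2d$, and map both by $\phi_j$. As before, each of the two guards passes above the other's exit. The remaining conditions in (S1) and (S2) follow by continuity. ∎

### D.2 The Cost of Maintaining a Hull

**Theorem 16.** *Fix $0<p<1/2$. Consider an algorithm that accesses points only through orientation tests and comparisons of $x$- or $y$-coordinates, each wrong independently with probability $p$. Suppose that, for every input and every update, its upper hull after that update is correct with probability at least $1-\varepsilon$, where $\varepsilon\le1/3$. Then some sequence of at most $n$ updates makes it perform*
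$$\Omega\bigl(n\log\log n\cdot\log(1/\varepsilon)\bigr)$$
*tests in expectation, even if it knows the order of updates in advance. For $\varepsilon=n^{-c}$, this is $\Omega(\log n\log\log n)$ per update.*

*Proof.* Let $A$ have $m$ lines and $t$ critical triples, and give it one site per line. By Lemma 15, $A\circ A$ has $2m^2$ lines, $2mt$ critical triples, and $m^2$ two-line sites. Hence $A\circ(A\circ A)$ has $3m^3$ lines and $3m^2t+m^3$ critical triples. The ratio of critical triples to lines has grown by $1/3$. Starting from a single line, $h$ iterations give $m=3^{(3^h-1)/2}$ lines and $hm/3$ critical triples.

Take the largest such gadget with $2m\le n$, so that $h=\Omega(\Lambda)$. Run $\lfloor n/(2m)\rfloor$ copies of it one after another. Move each copy by a generic projective map near the identity. Then all slopes are distinct, all intercepts are distinct, and no triple meeting two different copies is degenerate.

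By (G4), we obtain an input $X$ and $\Omega(n\Lambda)$ alternatives $X^\tau$. The inputs $X$ and $X^\tau$ agree on every primitive except the orientation of $\tau$. By (G1), at the moment of $\tau$, its line of middle slope is on the lower envelope in exactly one of them.

Let $N_\tau$ be the expected number of tests of $\tau$ on input $X$. By the chain rule, the relative entropy between the algorithm's transcripts on $X$ and on $X^\tau$ is
$$N_\tau(1-2p)\ln\frac{1-p}{p}.$$
The reported hull distinguishes these inputs with error at most $\varepsilon$. So this quantity is at least $(1-2\varepsilon)\ln\frac{1-\varepsilon}{\varepsilon}$, and $N_\tau=\Omega(\log(1/\varepsilon))$. Summing over the critical triples proves the theorem. ∎
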